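# ESTIMATING A FUNCTION AS WELL AS ITS BEST HISTOGRAM, WITHOUT SHAPE RESTRICTIONS AND IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

Shape respecting estimators of unimodal or U-shaped functions on the line are known to match the best variable binwidth histogram in $\mathbb L_1$-risk. We show that this property requires neither a shape restriction nor dimension one. On $\mathbb R^d$, a single estimator matches, for every density and up to a constant factor, the best histogram whose cells are polytopes with a bounded number of facets. The cells may have any size, orientation and elongation, and no logarithm is lost. The same holds for the intensity of a Poisson process. As a consequence, piecewise polynomial densities on $k$ unknown disjoint cells can be learned from $O(k/\varepsilon^2)$ observations in every fixed dimension, which is optimal. If the cells may overlap, a factor $\log k$ becomes necessary. The proofs rest on an entropy bound for packings of simplices.

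**1. Introduction.** Let $X_1,\dots,X_n$ be a sample from a law $P$ with density $g$ on $\mathbb R^d$, and let $P_n$ be its empirical measure. A family $\pi$ of disjoint cells $R$, with volumes $|R|$, defines the histogram

$$\widehat g^{\pi}=\sum_{R\in\pi}\frac{P_n(R)}{|R|}\,\mathbb 1_R. \tag{1}$$

Someone who knew $g$ could choose $\pi$ to minimize the $\mathbb L_1$-risk $\mathbb E\|\widehat g^\pi-g\|$, using small cells where $g$ varies quickly and thin cells along its ridges and discontinuities. We ask whether the data alone allow one to do as well.

On the line, the answer is positive under a shape restriction. Birgé [7, 8] related the risk of the Grenander estimator, and of its unimodal extension, to that of the best histogram. Reboul [19] developed the comparison for general unimodal or U-shaped functions, including the failure rate of a Poisson process. These results depend on the fact that pooling adjacent violators brings a function closer to every monotone function. They give no information on functions of arbitrary shape or of several variables.

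Without shape restrictions, the known results are of two kinds. Model selection [4, 6] charges each partition a weight reflecting the size of the collection. The charge is harmless for small collections such as dyadic partitions [2], but is logarithmic for arbitrary ones. Minimum distance methods [15, 22] give on the line an approximation term plus $\sqrt{k/n}$ for $k$ pieces; see [1, 10] for algorithms and [5] for shape restricted models. However, the stochastic error of (1) is at most $\sum_R\sqrt{P(R)/n}$, which is far smaller than $\sqrt{k/n}$ when many cells share little mass. It is not obvious that this finer benchmark is attainable. Indeed, Devroye and Lugosi [14] proved that no data-based variable bandwidth can match the best variable bandwidth of a kernel estimator.

In several dimensions, the efficient meshes are anisotropic [11], and even the cruder bound $\sqrt{k/n}$ was, to our knowledge, available only up to a logarithm. For histograms on $k$ axis-parallel boxes, Diakonikolas, Li and Schmidt [16] bound the relevant Vapnik–Chervonenkis (VC) dimension by $O(kd\log(kd))$, whereas the known lower bound on the sample size is of order $k/\varepsilon^2$. For $k$-fold unions of simple geometric sets, such a logarithm in the VC dimension cannot be removed in general [13].

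We construct an estimator $\widetilde g$ such that, for all $n$, all $m$ and all densities $g$,

$$\mathbb E\|\widetilde g-g\|\le C(d,m)\Big\{\inf_\pi\mathbb E\|\widehat g^\pi-g\|+n^{-1/2}\Big\}.$$

The infimum runs over all families of disjoint convex polytopes with at most $m$ facets. In the plane, all convex cells are allowed. The term $n^{-1/2}$ is needed only when one cell carries more than half of the mass, and it disappears for Poisson processes. The estimator also competes with piecewise polynomials, and it can be made to respect any shape restriction. The result is statistical: we do not claim an efficient algorithm or realistic constants.

The logarithm can be avoided because the cells are disjoint. There are very many simplices of a given volume, but any large collection of them contains one that crosses many others, and choosing it rules all of these out. We turn this into an entropy bound by the maximum degree method of Kleitman and Winston [18] (see also [20]), together with a second moment count of overlaps in the style of Córdoba [12]. The estimator is a penalized variant of those in [3, 15, 22]. The new ingredients are the entropy bound and the maximal inequality that it yields.

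Section 2 states the entropy bound. Section 3 contains the maximal inequality, the estimator and its comparison with histograms. Section 4 gives applications and a lower bound. Sections 5–8 contain the proofs.

**2. Deterministic framework.** We first discretize the set of all simplices, and then count the disjoint families that can be placed under the graph of a density.

NOTATION 1. Lebesgue measure is written $|\cdot|$, the $\mathbb L_1$-norm $\|\cdot\|$, and the $\mathbb L_1$-distance to a class $\operatorname{dist}$. Simplices are open and nondegenerate. For a simplex $T$ and an integer $l\ge1$, $T^{[l]}$ is the dilate of $T$ about its centroid with volume $(1+2^{-l})|T|$. The constants $c$ and $C$ may change from line to line.

2.1. *Construction of the blocks.*

LEMMA 1. *There exist an integer $D\ge2$, depending only on $d$, and countable families $\mathcal S_l$, $l\ge1$, of simplices in $\mathbb R^d$ such that, for every simplex $S$:*

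(a) *some $T\in\mathcal S_l$ satisfies $T\subset S\subset T^{[l]}$;*

(b) *for every $s\ge1$, at most $(2^ls)^D$ members $T$ of $\mathcal S_l$ satisfy $|T\cap S|\ge\max(|T|,|S|)/s$.*

Fix a density $g$, and let $\mu$ be Lebesgue measure on $\mathbb R^{d+1}$ restricted to $\{(x,y):0<y<g(x)\}$.

DEFINITION 1. A *block* $Q$ of level $i\ge0$ and precision $l=l(Q)\ge1$ is a triple $(T,i,l)$, where $i,l$ are integers and $T\in\mathcal S_l$. We associate with it the sets

$$Q=T\times(0,2^{-i}/|T|),\qquad Q^+=T^{[l]}\times(0,2^{-i}/|T|),$$

which have volumes $2^{-i}$ and $2^{-i}+2^{-i-l}$. The block is *heavy* if $\mu(Q)\ge2^{-i-l}$.

2.2. *An entropy bound.* Let $\mathcal J_j$ be the countable set of all finite families, possibly empty, of pairwise disjoint heavy blocks with levels at most $j$. For $I\in\mathcal J_j$, let $U_i(I)$ be the complement in $\mathbb R^{d+1}$ of the union of the blocks of $I$ with level less than $i$.

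THEOREM 1. *There exists a constant $B$, depending only on $d$, such that for every density $g$ and every $j\ge0$, the quantities*

$$\Lambda_j(I)=B\sum_{Q\in I}l(Q)+\sum_{i=0}^j2^i\mu(U_i(I))$$

*satisfy $\sum_{I\in\mathcal J_j}e^{-\Lambda_j(I)}\le1$.*

2.3. *Comments.*

REMARK 1. Let $g$ be uniform on the unit square and let $k=2^j$. Because of thin triangles, there are at least $ck^2$ heavy blocks of level $j$ and precision $1$. Choosing $k$ of them freely thus has an entropy of order $k\log k$. By Theorem 1, at most $e^{(2B+2)k}$ families of such blocks are disjoint.

REMARK 2. The $\Lambda_j(I)$ are weights in the sense of [6]. At each level, they charge only for the room left by the larger blocks. This is what will produce $\sum_R\sqrt{P(R)/n}$ in place of $\sqrt{k/n}$.

**3. Statistical framework.** A *packing* is a finite family $\pi$ of disjoint simplices, together with heights $a_S>0$ whose *weights* $w_S=a_S|S|$ are at most $1$. Theorem 1 gives control of the empirical measure over all packings at once.

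THEOREM 2. *Let $X_1,\dots,X_n$ be a sample with density $g$. Let $\mathcal A$ be a countable class of Borel sets with VC dimension at most $V$, and let $0<\eta\le1$. There exists $C_1$, depending only on $(d,V,\eta)$, such that*

$$\xi=\sup\bigg[\sum_{S\in\pi}|(P_n-P)(A_S)|-\eta\int\Big(g-\sum_{S\in\pi}a_S\mathbb 1_S\Big)_+-C_1\sum_{S\in\pi}\Big(\sqrt{\frac{w_S}n}+\frac1n\Big)\bigg]_+$$

*satisfies $\mathbb E\xi\le C_1/\sqrt n$. The supremum is over all packings and all choices of $A_S\in\mathcal A$ with $A_S\subset S\cap\{g\le a_S\}$.*

We now build the estimator. Fix an integer $r\ge0$. The choice $r=0$ suffices for the comparison with histograms, and gives a piecewise constant estimator.

DEFINITION 2. A function $h=\sum_{S\in\pi}p_S\mathbb 1_S$ is *admissible* if $\pi$ is an at most countable family of disjoint simplices, each $p_S$ has the form $q_+$ or $e^q$ for a polynomial $q$ of degree at most $r$, and the weights $w_S=|S|\sup_Sp_S$ lie in $(0,1]$. It is a *candidate* if, in addition, $\pi$ is finite and $\int h=1$. The representation is regarded as part of $h$.

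For any fixed nonnegative function $h^*$, consider the sets

$$S\cap\{0<h^*<p\}\quad\text{and}\quad S\cap\{0<h^*\le p\}, \tag{2}$$

where $S$ is a simplex and $p$ has the form above. Each is an intersection of $d+1$ half-spaces, the fixed set $\{h^*>0\}$, and a set defined by the sign of $q-h^*$ or of $q-\log h^*$. Their VC dimension is therefore at most some $V$ depending only on $(d,r)$ ([21], Section 2.6). Take $C_1$ from Theorem 2, with this $V$ and $\eta=1/6$, and set

$$\operatorname{pen}(h)=C_1\sum_{S\in\pi}\Big(\sqrt{\frac{w_S}n}+\frac1n\Big).$$

Since $\mathbb L_1\times\mathbb R$ is separable, there is a countable set $\mathcal H_n$ of candidates whose pairs $(h,\operatorname{pen}(h))$ are dense among those of all candidates.

DEFINITION 3. For $h\in\mathcal H_n$, let

$$\operatorname{crit}(h)=\operatorname{pen}(h)+\sup_{h'\in\mathcal H_n}\Big\{\int_{\{h>h'\}}h-P_n(h>h')-\frac{\|h-h'\|}{12}-\operatorname{pen}(h')\Big\}.$$

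The estimator $\widetilde g=\widetilde g_n$ is the first $h$, in a fixed enumeration of $\mathcal H_n$, such that $\operatorname{crit}(h)\le\inf\operatorname{crit}+1/n$.

In what follows, $\rho_n(w)=\min(w,\sqrt{w/n})$.

THEOREM 3. *There exists $C$, depending only on $(d,r)$, such that the following hold for every $n$ and every density $g$.*

(i) *For every candidate $h$ and every $x>0$, with probability at least $1-e^{-x}$,*

$$\|\widetilde g-g\|\le4\|g-h\|+C\big(\operatorname{pen}(h)+\sqrt{x/n}\big).$$

(ii) *For every admissible $h$,*

$$\mathbb E\|\widetilde g-g\|\le8\|g-h\|+C\sum_{S\in\pi}\rho_n(w_S).$$

To compare $\widetilde g$ with histograms, we measure how well a cell splits into simplices.

DEFINITION 4. A *cell* is a Borel set $R$ with $0<|R|<\infty$. Let $t(R)\in[1,\infty]$ be the infimum of $\sum_k\sqrt{|S_k|/|R|}$ over the at most countable families of disjoint simplices $S_k$ whose union is $R$ up to a null set. A *mesh* $\pi$ is a nonempty, at most countable family of disjoint cells, and $t(\pi)=\sup_{R\in\pi}t(R)$.

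LEMMA 2. *A convex polytope with at most $m$ facets has $t(R)\le m^{d/2}$. Every convex cell in the plane has $t(R)\le16$.*

Our main result is the following.

THEOREM 4. *There exists $C$, depending only on $(d,r)$, such that for every $n$, every density $g$ on $\mathbb R^d$ and every mesh $\pi$ with $t(\pi)<\infty$,*

$$\mathbb E\|\widetilde g-g\|\le C\,t(\pi)\big(\mathbb E\|\widehat g^\pi-g\|+n^{-1/2}\big). \tag{3}$$

*The term $n^{-1/2}$ can be deleted if $P(R)\le1/2$ for all $R\in\pi$.*

REMARK 3. Some remainder is necessary in (3), because a one-cell histogram has zero risk when $g$ is uniform on that cell. The same example shows that $t(\pi)$ cannot be dropped for general convex cells when $d\ge4$. Indeed, estimating a convex support in the unit cube from a uniform sample has minimax risk of order $n^{-2/(d+1)}$ in symmetric difference [9], and $\{\widetilde g>1/2\}$ estimates this support with error at most $2\|\widetilde g-g\|$. We leave open the case of arbitrary convex cells in dimension $3$.

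**4. Applications.** The constants in this section depend only on $d$, $r$ and, when it appears, $m$. The proofs are in Section 8.

4.1. *Estimation of a piecewise polynomial density.* For a mesh $\pi$, let $\mathcal P_\pi$ be the set of functions that are polynomials of degree at most $r$ on each cell and vanish elsewhere. Let $\mathcal D(k,m)$ be the set of densities that belong to $\mathcal P_\pi$ for some mesh $\pi$ of at most $k$ convex polytopes, each with at most $m$ facets.

PROPOSITION 1. *For every density $g$ and every mesh $\pi$ of simplices,*

$$\mathbb E\|\widetilde g-g\|\le8\operatorname{dist}(g,\mathcal P_\pi)+C\sum_{S\in\pi}\rho_n(P(S)). \tag{4}$$

*Moreover, for all $k$, $m$ and $x>0$, with probability at least $1-e^{-x}$,*

$$\|\widetilde g-g\|\le4\operatorname{dist}(g,\mathcal D(k,m))+C\sqrt{\frac{k+x}n}. \tag{5}$$

Thus $C(k+\log(1/\delta))/\varepsilon^2$ observations give an excess error $\varepsilon$ with confidence $1-\delta$, without knowledge of $k$ or $m$. For $k\ge2$, this order is optimal, since it is already required to estimate the masses of $k$ known cells. In particular, (5) closes the logarithmic gap in the sample complexity of multidimensional histograms [16], in every fixed dimension.

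4.2. *Estimation under a shape restriction.* Let $\mathcal F$ be any nonempty class of densities. Choose $\widetilde g_{\mathcal F}$ in a countable dense subset of $\mathcal F$, at distance at most $\operatorname{dist}(\widetilde g,\mathcal F)+1/n$ from $\widetilde g$. The triangle inequality gives

$$\|\widetilde g_{\mathcal F}-g\|\le2\|\widetilde g-g\|+\operatorname{dist}(g,\mathcal F)+1/n.$$

Hence every shape restriction, in every dimension, admits a shape respecting estimator that satisfies (3) on $\mathcal F$. For log-concave densities one obtains more.

PROPOSITION 2. *Let $r\ge1$. Suppose that $\log g$ is affine on each of $k$ disjoint open convex polyhedra $R_1,\dots,R_k$, bounded or not, each with at most $m$ facets, and that $g=0$ almost everywhere outside them. Then*

$$\mathbb E\|\widetilde g-g\|\le C\sum_{i=1}^k\sqrt{P(R_i)/n}\le C\sqrt{k/n}.$$

Adaptation to piecewise log-affine densities was proved in [17] for the log-concave maximum likelihood estimator in dimensions $2$ and $3$, with a stronger loss and with logarithmic factors. Logarithm-free $\mathbb L_1$-bounds on the line are given in [5].

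4.3. *Estimation of the intensity of a Poisson process.* Suppose that we observe one realization $N$ of a Poisson process on $\mathbb R^d$ with integrable intensity $g$. The histogram is now $\widehat g^\pi=\sum_{R\in\pi}N(R)\mathbb 1_R/|R|$. If $n\ge1$ points are observed, let $\check g=n\widetilde g_n$, computed from these points. Otherwise let $\check g=0$.

PROPOSITION 3. *For every integrable $g\ge0$,*

$$\mathbb E\|\check g-g\|\le C\inf_{\pi:\,t(\pi)<\infty}t(\pi)\,\mathbb E\|\widehat g^\pi-g\|.$$

Intervals have $t(R)=1$. For $d=1$, this extends the comparison with histograms in Proposition 4 of [19] from U-shaped failure rates to all failure rates.

4.4. *The role of disjointness.* By (5), mixtures of uniform laws on $k$ disjoint triangles can be estimated at rate $\sqrt{k/n}$. This is not a matter of counting parameters, as the next result shows.

PROPOSITION 4. *Let $d=2$ and $k\ge10$. Over the mixtures of uniform laws on $k$ possibly overlapping triangles, the minimax $\mathbb L_1$-risk is at least $c\min\{1,\sqrt{k\log k/n}\}$, where $c>0$ is absolute.*

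**5. Proof of Theorem 1.** The main step concerns a single level and a single precision.

LEMMA 3. *There exists $B$, depending only on $d$, such that for all $i\ge0$, $l\ge1$ and Borel $U\subset\mathbb R^{d+1}$,*

$$\sum_Ie^{-Bl\,\#I}\le\exp\big(2^{i-l}\mu(U)\big).$$

*The sum is over the finite families $I$, including the empty one, of disjoint heavy blocks of level $i$ and precision $l$ contained in $U$.*

Fix the blocks of $I\in\mathcal J_j$ with level less than $j$. They determine $U_0(I),\dots,U_j(I)$, and the blocks of level $j$ lie in $U_j(I)$. Split the latter according to their precision. By Lemma 3, the sum of $\exp(-B\sum l(Q))$ over all possible families of blocks of level $j$ is at most

$$\prod_{l\ge1}\exp\big(2^{j-l}\mu(U_j(I))\big)=\exp\big(2^j\mu(U_j(I))\big).$$

This cancels the last term of $\Lambda_j$. Hence $\sum_{\mathcal J_j}e^{-\Lambda_j}\le\sum_{\mathcal J_{j-1}}e^{-\Lambda_{j-1}}$, where $\mathcal J_{-1}=\{\varnothing\}$ and $\Lambda_{-1}=0$. The theorem follows by induction. $\square$

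5.1. *Proof of Lemma 1.* Define $\tau$ by $(1+\tau)^{2d}=1+2^{-l}$, so that $2^{-l}/(4d)\le\tau\le1$. Let $S_+$ and $S_-$ be the dilates of $S$ about its centroid with ratios $1+\tau$ and $(1+\tau)^{-1}$. Call two simplices $S$ and $S'$ *close* if

$$S'_-\subset S\subset S'_+\quad\text{and}\quad S_-\subset S'\subset S_+.$$

This relation is reflexive, symmetric and affine invariant. Take a maximal family $\mathcal M$ in which no two distinct simplices are close, and put $\mathcal S_l=\{S'_-:S'\in\mathcal M\}$. Since $(S'_-)^{[l]}=S'_+$, maximality gives (a).

For (b), apply an affine map taking $S$ to a fixed simplex of volume $1$. If $T=S'_-$ satisfies the inequality in (b), then $|T|\le s$ and $|T\cap S|\ge1/s$. The John ellipsoid of $T\cap S$ has volume at least $c/s$ and bounded axes, so it contains a ball of radius $c/s$. The convex hull of this ball and any point of $T$ has volume at most $s$. Therefore $T$, and also $S'$, lie within distance $Cs^d$ of the origin. The barycentric coordinates $\beta'_0,\dots,\beta'_d$ of $S'$ are affine functions with values in $[0,1]$ on the ball, so they are $Cs$-Lipschitz.

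Let $S'$ and $S''$ be two such simplices whose corresponding vertices are within distance $\varepsilon$. Then $|\beta'_k-\beta''_k|\le Cs\varepsilon$ at the vertices of both, and hence on $S'\cup S''$. Moreover,

$$S'_+=\Big\{\min_k\beta'_k>\frac{-\tau}{d+1}\Big\},\qquad S'_-=\Big\{\min_k\beta'_k>\frac{\tau}{(1+\tau)(d+1)}\Big\},$$

and likewise for $S''$. Thus $S'$ and $S''$ are close as soon as $Cs\varepsilon\le\tau/(2d+2)$.

It follows that the vertex lists of the relevant members of $\mathcal M$ are $c2^{-l}/s$-separated in a ball of radius $Cs^d$ in $\mathbb R^{d(d+1)}$. There are at most $(C2^ls^{d+1})^{d(d+1)}$ of them. Since $2^ls\ge2$, this is at most $(2^ls)^D$ for a suitable $D$. Finally, (b), applied to integers $s$ and simplices $S$ with rational vertices, shows that $\mathcal S_l$ is countable. $\square$

5.2. *Proof of Lemma 3.* We may assume $\mu(U)>0$. Put

$$L=2^l,\qquad\nu=2^{i+l}\mu,\qquad M=2L^2\nu(U),\qquad\alpha=\frac1{2D-2}.$$

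Let $\mathcal V$ be a set of $N\ge1$ heavy blocks of level $i$ and precision $l$, contained in $U$ but not necessarily disjoint.

(1) *Some block meets many others.* Each $Q\in\mathcal V$ has $\nu(Q)\ge1$. By the Cauchy–Schwarz inequality,

$$\sum_{Q,Q'\in\mathcal V}\nu(Q\cap Q')=\int_U\Big(\sum_{Q\in\mathcal V}\mathbb 1_Q\Big)^2d\nu\ge\frac{N^2}{\nu(U)}.$$

Choose $Q$ such that $\sum_{Q'}\nu(Q\cap Q')\ge N/\nu(U)$. Let $o_1\ge\dots\ge o_\delta>0$ be the nonzero terms of this sum, including the term $Q'=Q$. If $T$ and $T'$ are the bases of $Q$ and $Q'$, then

$$\nu(Q\cap Q')\le L\,\frac{|T\cap T'|}{\max(|T|,|T'|)}.$$

Lemma 1(b), with $s=L/o_k\ge1$, gives $k\le(L^2/o_k)^D$. Therefore

$$\frac N{\nu(U)}\le L^2\sum_{k\le\delta}k^{-1/D}\le2L^2\delta^{1-1/D},$$

that is,

$$\delta\ge(N/M)^{1+2\alpha}. \tag{6}$$

(2) *Choice of $B$.* Set

$$\varepsilon=\frac1{4DL^4},\qquad\varphi(y)=\varepsilon\min\{1,(y/M)^{-1-\alpha}\},\qquad\Phi(y)=\int_0^y\varphi.$$

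Then $\Phi(\infty)=(2D-1)\varepsilon M\le\nu(U)/L^2=2^{i-l}\mu(U)$. Choose $B$, depending only on $D$, so that for all $l\ge1$,

$$\lambda:=e^{-Bl}\le\frac{\varepsilon^{2D}}{2\,(2D-1)!}.$$

We claim that

$$\lambda e^{-\delta\varphi(N)}\le\varphi(N)/2. \tag{7}$$

If $N\le M$, this follows from $\lambda\le\varepsilon/2$. If $z=N/M>1$, then (6) gives $\delta\varphi(N)\ge\varepsilon z^\alpha$. Since $(2D-1)\alpha=1+\alpha$,

$$\varphi(N)e^{\delta\varphi(N)}\ge\varepsilon z^{-1-\alpha}\frac{(\varepsilon z^\alpha)^{2D-1}}{(2D-1)!}\ge2\lambda,$$

which proves (7).

(3) *Induction.* Let $\Sigma(\mathcal V)$ be the sum of $\lambda^{\#I}$ over the disjoint subfamilies $I$ of $\mathcal V$. We show that $\Sigma(\mathcal V)\le e^{\Phi(N)}$, which is clear for $N=0$. A disjoint family either omits the block $Q$ found in step (1), or contains it and omits the other $\delta-1$ blocks counted there. Since $\varphi$ is nonincreasing, the induction hypothesis gives

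$$\Sigma(\mathcal V)\le e^{\Phi(N-1)}+\lambda e^{\Phi(N-\delta)}\le e^{\Phi(N)}\big(e^{-\varphi(N)}+\lambda e^{-\delta\varphi(N)}\big)\le e^{\Phi(N)}.$$

The last step uses (7) and $e^{-y}\le1-y/2$ on $[0,1]$. Taking the supremum over finite sets $\mathcal V$ proves the lemma. $\square$

**6. Proof of Theorem 2.** We may assume $\varnothing\in\mathcal A$. The variable $\xi$ is measurable, because the random part of the supremum depends only on a finite list of members of $\mathcal A$. Write $Z=n(P_n-P)$. Almost surely, $Z(A)=0$ for all $A\in\mathcal A$ with $P(A)=0$, and we work on this event.

Let $K=(28/\eta)^2$, and let $J\ge0$ be the largest integer with $2^J\le\max(1,n/K)$. Then $2^J\le n$ and $2^{-J}\le2K/n$. For $0\le j\le J$, put

$$\theta_j=\tfrac14\sqrt{2^j/n}\le\tfrac14.$$

6.1. *An exponential bound for one family of blocks.* For a block $Q=(T,i,l)$, let $E_Q=T^{[l]}\cap\{g\le2^{-i}/|T|\}$. Then $P(E_Q)\le\mu(Q^+)$.

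For $I\in\mathcal J_j$, let $I_j$ be the set of its blocks of level $j$. Let $\mathcal J'_j$ consist of those $I\in\mathcal J_j$ such that

$$\mu(Q^+)\le5\cdot2^{-j-l(Q)}\qquad\text{for all }Q\in I_j. \tag{8}$$

For $I\in\mathcal J'_j$, define

$$Y_j(I)=\sup\sum_{Q\in I_j}\theta_j\,l(Q)\,|Z(A_Q)|,$$

where the supremum is over *pairwise disjoint* sets $A_Q\in\mathcal A$ with $A_Q\subset E_Q$.

LEMMA 4. *There exists $C_0$, depending only on $V$, such that $\mathbb Ee^{Y_j(I)}\le e^{C_0\#I_j}$.*

PROOF. Write $Y=Y_j(I)$. The maximal inequality for VC classes ([21], Theorems 2.6.7 and 2.14.1, with envelope $\mathbb 1_E$) states that

$$\mathbb E\sup_{A\in\mathcal A,\,A\subset E}|Z(A)|\le C_V\sqrt{nP(E)}.$$

Together with (8), it gives $\mathbb EY\le C_V\sum_{Q\in I_j}l(Q)2^{-l(Q)/2}\le C\#I_j$.

For the deviations we use Yurinskii's martingale argument [23]. Let $F=\max_{Q\in I_j}\theta_jl(Q)\mathbb 1_{E_Q}$, with $F=0$ if $I_j$ is empty. Since the $A_Q$ are disjoint, replacing $X_k$ by $X'_k$ changes $Y$ by at most $F(X_k)+F(X'_k)$. The Doob martingale differences of $Y$ thus satisfy $|\Delta_k|\le F(X_k)+PF$.

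Let $\psi(y)=e^y-1-y$. This function is convex, increasing on $[0,\infty)$, and satisfies $\psi(y)\le\psi(|y|)$. Hence

$$\mathbb E(e^{\Delta_k}\mid X_1,\dots,X_{k-1})\le1+P\psi(F+PF)\le1+P\psi(2F),$$

and so $\log\mathbb Ee^{Y-\mathbb EY}\le nP\psi(2F)$. Using $\psi(y)\le y^2e^y/2$ for $y\ge0$, together with (8) and $\theta_j\le1/4$, we find

$$nP\psi(2F)\le\frac58\sum_{Q\in I_j}l(Q)^2\big(\sqrt e/2\big)^{l(Q)}\le C\#I_j.\qquad\square$$

Fix $x>0$. By Lemma 4, Markov's inequality and Theorem 1, with probability at least $1-e^{-x}$,

$$Y_j(I)\le C_0\#I_j+\Lambda_j(I)+j+1+x\qquad\text{for all }0\le j\le J,\ I\in\mathcal J'_j. \tag{9}$$

The rest of the proof is deterministic on this event.

6.2. *The simplices of one level.* Consider a packing and sets $A_S$ as in the theorem. Let $i(S)$ be the largest $i\in\{0,\dots,J\}$ with $2^{-i}\ge w_S$, so that

$$2^{-i(S)}\le2w_S+2K/n. \tag{10}$$

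Let $\Pi_S=S\times(0,2^{-i(S)}/|S|)$, and let $u$ be the $\mu$-measure of the complement of $\bigcup_S\Pi_S$. The height of $\Pi_S$ is at least $a_S$. Therefore

$$P(A_S)\le\mu(\Pi_S),\qquad u\le\int\Big(g-\sum_Sa_S\mathbb 1_S\Big)_+\le1.$$

For $l\ge1$, let $Q(S,l)=(T,i(S),l)$, where $T$ is given by Lemma 1(a). Blocks coming from different simplices of the packing are disjoint. For $Q=Q(S,l)$, both $Q$ and $\Pi_S$ are subsets of $Q^+$ with volume $2^{-i(S)}$. Hence

$$\mu(\Pi_S\setminus Q)\le2^{-i(S)-l},\qquad\mu(Q^+)\le\mu(\Pi_S)+2^{-i(S)-l}. \tag{11}$$

We also have $A_S\subset E_Q$.

Fix $j\le J$. Call $S$ *deviant* if $i(S)=j$ and $\theta_j|Z(A_S)|>B+C_0$. We form a family $I$ from two kinds of blocks.

(a) If $S$ is deviant, then $0<P(A_S)\le\mu(\Pi_S)\le2^{-j}$. There is thus an integer $l_S\ge1$ with

$$2^{1-j-l_S}\le\mu(\Pi_S)<2^{2-j-l_S}.$$

We put $Q(S,l_S)$ in $I$. By (11), this block is heavy and satisfies (8).

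(b) If $i(S)<j$ and $\mu(\Pi_S)\ge2^{1-j}$, we put $Q(S,j-i(S))$ in $I$. By (11), this block is heavy.

Thus $I\in\mathcal J'_j$. Every $S$ with $i(S)<j$, whether or not it contributes a block, leaves at most $2^{1-j}$ of the mass of $\Pi_S$ uncovered. For $i\le j$, it follows that

$$\mu(U_i(I))\le u+\sum_{S:\,i(S)\ge i}2^{-i(S)}+2^{1-j}\#\{S:i(S)<j\}.$$

Summing over $i$ gives

$$\sum_{i=0}^j2^i\mu(U_i(I))\le2^{j+1}u+2\sum_S2^{\min(0,\,j-i(S))}+4\#\{S:i(S)<j\}. \tag{12}$$

The sets $A_S$ of the deviant simplices are an allowed choice in the definition of $Y_j(I)$. Since $l_S\ge1$, inequality (9) yields

$$\sum_{S\text{ deviant}}l_S\big(\theta_j|Z(A_S)|-B-C_0\big)\le B\sum_{S:\,i(S)<j}(j-i(S))+\sum_{i=0}^j2^i\mu(U_i(I))+j+1+x.$$

Each term on the left is positive, so the factors $l_S$ may be removed. Every nondeviant simplex with $i(S)=j$ has $\theta_j|Z(A_S)|\le B+C_0$. Using (12), we conclude that

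$$\theta_j\sum_{S:\,i(S)=j}|Z(A_S)|\le2^{j+1}u+C\sum_{S\in\pi}\gamma(j-i(S))+j+1+x, \tag{13}$$

where $\gamma(k)=1+k$ for $k\ge0$ and $\gamma(k)=2^k$ for $k<0$.

6.3. *Summation over the levels.* Divide (13) by $n\theta_j=\sqrt{n2^j}/4$ and sum over $0\le j\le J$. Since $\sum_{k\in\mathbb Z}2^{-k/2}\gamma(k)<\infty$, we obtain

$$\sum_{S\in\pi}|(P_n-P)(A_S)|\le28u\sqrt{\frac{2^J}n}+C\sum_{S\in\pi}\sqrt{\frac{2^{-i(S)}}n}+\frac{C(1+x)}{\sqrt n}.$$

The first term is at most $\eta u+28/\sqrt n$. By (10), the second is at most $C\sum_S(\sqrt{2w_S/n}+\sqrt{2K}/n)$. For all large enough $C_1$, we thus have $\xi\le C(1+x)/\sqrt n$ on the event (9). Integrating in $x$ completes the proof. $\square$

**7. Proofs of Theorems 3 and 4.**

7.1. *Proof of Theorem 3.* (i) Fix $h^*\in\mathcal H_n$, with law $P^*$. By maximal coupling, we may assume that there are i.i.d. pairs $(X_k,X_k^*)$ such that $X_k^*\sim P^*$ and $\mathbb P(X_k\ne X_k^*)=\|g-h^*\|/2$.

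Apply Theorem 2, with $\eta=1/6$, to the sample $(X_k^*)$ and to the sets (2) built from the pieces of the members of $\mathcal H_n$. Let $\xi$ be the resulting variable and put

$$W=\xi+\frac1n\#\{k:X_k\ne X_k^*\}.$$

Changing one pair changes $W$ by at most $3/n$, because the $A_S$ are disjoint. By the bounded differences inequality, with probability at least $1-e^{-x}$,

$$W\le\tfrac12\|g-h^*\|+C_1/\sqrt n+3\sqrt{x/(2n)}. \tag{14}$$

Let $h=\sum_Sp_S\mathbb 1_S\in\mathcal H_n$, and write $v(h)=\|h-h^*\|/2$. With the heights $a_S=\sup_Sp_S$, we have

$$\int\Big(h^*-\sum_Sa_S\mathbb 1_S\Big)_+\le\int(h^*-h)_+=v(h).$$

The set $\{h^*>0\}$ carries $P^*$ and, almost surely, all the $X_k^*$. Within this set, $\{h>h^*\}$ is the union of the sets $S\cap\{0<h^*<p_S\}$, and $\{h<h^*\}$ is the complement of the union of the sets $S\cap\{0<h^*\le p_S\}$. Each of these sets is contained in $S\cap\{h^*\le a_S\}$. Hence, for both $A=\{h>h^*\}$ and $A=\{h<h^*\}$,

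$$|P_n(A)-P^*(A)|\le W+v(h)/6+\operatorname{pen}(h). \tag{15}$$

The second choice of $A$ gives $\operatorname{crit}(h^*)\le W+\operatorname{pen}(h^*)$. For the first choice, $\int_Ah-P^*(A)=v(h)$. Taking $h'=h^*$ in Definition 3 and using (15), we get

$$\operatorname{crit}(h)\ge\tfrac23v(h)-W-\operatorname{pen}(h^*)\qquad\text{for all }h\in\mathcal H_n.$$

Since $\operatorname{crit}(\widetilde g)\le\operatorname{crit}(h^*)+1/n$, it follows that

$$\|\widetilde g-h^*\|\le6W+6\operatorname{pen}(h^*)+3/n.$$

The weights of a candidate sum to at least $1$, so $\operatorname{pen}(h^*)\ge C_1/\sqrt n$. With (14) and the triangle inequality, this proves (i) for $h^*\in\mathcal H_n$. It extends to all candidates by the density property of $\mathcal H_n$ and the right continuity of distribution functions.

(ii) We may assume $\sum_S\rho_n(w_S)<\infty$. Delete from $h$ the pieces with $w_S<1/n$. The resulting function $h_1$ has finitely many pieces, and

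$$\Delta:=\|g-h_1\|\le\|g-h\|+\sum_S\rho_n(w_S).$$

If $\Delta\ge1/4$, the claim follows from $\|\widetilde g-g\|\le2$. Otherwise $\int h_1\ge3/4$, and $h_2=h_1/\int h_1$ satisfies $\|g-h_2\|\le2\Delta$. Bisect each simplex through the midpoint of an edge, and discard any piece on which $h_2$ vanishes. This makes $h_2$ a candidate. Since the retained pieces had $w_S\ge1/n$, we have $\operatorname{pen}(h_2)\le C\sum_S\rho_n(w_S)$. Integrating (i) in $x$ and using $\operatorname{pen}(h_2)\ge C_1/\sqrt n$ gives (ii). $\square$

7.2. *Proof of Theorem 4.* Let $g^\pi=\sum_RP(R)\mathbb 1_R/|R|$. Split each $R$ into simplices $S$ with $\sum_S\sqrt{|S|/|R|}\le2t(\pi)$. After discarding the cells of zero mass, $g^\pi$ is almost everywhere equal to an admissible function with weights $w_S=P(R)|S|/|R|$. The simplices coming from $R$ satisfy

$$\sum_S\rho_n(w_S)\le\min\big\{P(R),\,2t(\pi)\sqrt{P(R)/n}\big\}\le2t(\pi)\rho_n(P(R)).$$

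Theorem 3(ii) therefore gives

$$\mathbb E\|\widetilde g-g\|\le8\|g^\pi-g\|+Ct(\pi)\sum_{R\in\pi}\rho_n(P(R)). \tag{16}$$

We now bound the risk of the histogram from below, following [19]. Jensen's inequality and integration over the cells give

$$\mathbb E\|\widehat g^\pi-g\|\ge\max\Big\{\|g^\pi-g\|,\ \sum_R\mathbb E|(P_n-P)(R)|\Big\}. \tag{17}$$

A centered binomial or Poisson variable $\zeta$ with variance $v$ satisfies $\mathbb E\zeta^4\le v+3v^2$. By Hölder's inequality,

$$\mathbb E|\zeta|\ge\frac v{\sqrt{1+3v}}\ge\frac12\min(v,\sqrt v). \tag{18}$$

Thus $\mathbb E|(P_n-P)(R)|\ge\rho_n(P(R))/4$ when $P(R)\le1/2$. At most one cell has $P(R)>1/2$, and for that cell $\rho_n(P(R))\le n^{-1/2}$. Combining (16) and (17) proves the theorem. $\square$

7.3. *Proof of Lemma 2.* The barycentric subdivision of a polytope has one simplex for each complete flag of faces. Each face in a flag is the intersection of the preceding face with a facet, so there are at most $m^d$ simplices. The Cauchy–Schwarz inequality gives $t(R)\le m^{d/2}$.

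Now let $R$ be a planar convex cell. Since $t$ is affine invariant, John's theorem lets us assume that $R$ lies between concentric discs of radii $1$ and $2$. Then $|R|\ge\pi$, and the perimeter $L$ of $R$ is at most $4\pi$.

Let $K_j$, $j\ge1$, be nested inscribed polygons spanned by $2^j$ boundary points equally spaced in arc length. The first is a segment, and their union covers the interior of $R$. The set $K_{j+1}\setminus K_j$ consists of at most $2^j$ triangles. Each has area at most $(L2^{-j-1})^2\omega/2$, where $\omega$ is the exterior angle of $K_{j+1}$ at the new vertex. These angles sum to at most $2\pi$. Hence the square roots of the areas sum to at most $L\sqrt\pi\,2^{-j/2-1}$, and

$$t(R)\le2\pi\sum_{j\ge1}2^{-j/2}<16.\qquad\square$$

**8. Proofs of Propositions 1–4.** We use two elementary facts. First, equivalence of norms and affine invariance give

$$|S|\sup_S|q|\le C\int_S|q| \tag{19}$$

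for every simplex $S$ and every polynomial $q$ of degree at most $r$. Second, weights bounded by a constant can be brought below $1$ by cutting each simplex into a bounded number of simplices of equal volume. This changes the bounds in Theorem 3 only through the constant $C$. Pieces of weight zero are discarded.

PROOF OF PROPOSITION 1. Let $h\in\mathcal P_\pi$. On each $S$ with $\int_S|h-g|>P(S)$, replace $h$ by $0$. We then have $\int_S|h|\le2P(S)$ for all $S$. Next replace $h$ by $h_+$. Neither operation increases $\|g-h\|$, and (19) gives $w_S\le CP(S)$. Theorem 3(ii) yields (4).

For (5), we may assume $k\le n$. Let $h\in\mathcal D(k,m)$ and triangulate its cells as in Section 7.3. By the two facts above, $h$ is almost everywhere equal to a candidate with at most $Ck$ pieces and $\sum_Sw_S\le C$. Thus $\operatorname{pen}(h)\le C\sqrt{k/n}$. Apply Theorem 3(i) and let $\|g-h\|$ decrease to its infimum. $\square$

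PROOF OF PROPOSITION 2. Let $R$ be one of the polyhedra, and write $g=e^{-\ell}$ on $R$, with $\ell$ affine. The sets $R\cap\{\ell<y\}$ are open, convex and of finite volume, hence bounded. So $\ell$ attains its minimum $\ell_0$ over the closure of $R$, at a point $x_0$. Put

$$R^{(j)}=R\cap\{j\le\ell-\ell_0<j+1\},\qquad j\ge0.$$

Contraction toward $x_0$ with ratio $1/(j+1)$ shows that $|R^{(j)}|\le(j+1)^d|R^{(0)}|$. Also $e^{-\ell_0}|R^{(0)}|\le eP(R)$. Up to a null set, $R^{(j)}$ thus splits into at most $(m+2)^d$ simplices, on each of which $g$ has weight at most $e^{1-j}(j+1)^dP(R)$.

These weights are bounded, and their square roots, summed over all $j$, total at most $C\sqrt{P(R)}$. Theorem 3(ii), with $h=g$, gives the first inequality. The second follows from the Cauchy–Schwarz inequality. $\square$

PROOF OF PROPOSITION 3. Write $G(A)=\int_Ag$, $\Gamma=G(\mathbb R^d)$, $N_0=N(\mathbb R^d)$ and $g^\pi=\sum_RG(R)\mathbb 1_R/|R|$. We may assume $\Gamma>0$. Given $N_0=n\ge1$, the points, taken in random order, form a sample with density $g/\Gamma$, and

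$$\|\check g-g\|\le n\|\widetilde g_n-g/\Gamma\|+|n-\Gamma|.$$

Apply (16) conditionally. The function $n\rho_n(p)=\rho_1(np)$ is concave in $n$ and vanishes at $0$. Jensen's inequality therefore gives

$$\mathbb E\|\check g-g\|\le8\|g^\pi-g\|+Ct(\pi)\sum_R\rho_1(G(R))+\mathbb E|N_0-\Gamma|.$$

Let $H=\mathbb E\|\widehat g^\pi-g\|$, and let $O$ be the complement of the union of the cells. As in (17),

$$H\ge\|g^\pi-g\|,\qquad H\ge\sum_R\mathbb E|N(R)-G(R)|+G(O).$$

The second bound and (18) give $\sum_R\rho_1(G(R))\le2H$. Since $\mathbb E|N(O)-G(O)|\le2G(O)$, it also gives $\mathbb E|N_0-\Gamma|\le2H$. $\square$

PROOF OF PROPOSITION 4. Let $q\ge2$ be the largest integer with $2q^2+2\le k$. Put $K=q^2$ and $b=1/(12K)$. For $1\le j,s\le q$ and $1\le a\le12q$, define

$$T_{j,s,a}=\Big\{(x,y):0<x<1,\ (a-1)b<y-\frac{jx+s-1}q<ab\Big\}.$$

These parallelograms have area $b$ and lie in $(0,1)\times(0,2)$. Those with the same index $j$ are disjoint. For $\sigma\in\{1,\dots,12q\}^K$, let $u_\sigma$ be the sum over $(j,s)$ of the indicators of $T_{j,s,\sigma(j,s)}$.

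Fix a parallelogram $T$ with index $j$, and let $j'\ne j$. On $T$, the function $y-j'x/q$ ranges over an interval of length $b+|j-j'|/q$. So $T$ meets at most $|j-j'|+2\le3|j-j'|$ of the parallelograms of $\sigma$ with index $j'$. Each intersection has area at most $b^2q/|j-j'|$. The total overlap of $T$ with the parallelograms of $\sigma$ having other slopes is therefore at most $3q^2b^2=b/4$.

It follows that $\int u_\sigma=1/12$ and $\int u_\sigma^2\le5/48$. Moreover, if $\sigma(j,s)\ne\sigma'(j,s)$, then $u_\sigma=1$ and $u_{\sigma'}=0$ on at least half of $T_{j,s,\sigma(j,s)}$. These subsets are disjoint for distinct $(j,s)$. Hence $\|u_\sigma-u_{\sigma'}\|$ is at least $b/2$ times the Hamming distance between $\sigma$ and $\sigma'$.

A Hamming ball of radius $K/2$ has at most $2^K(12q)^{K/2}$ elements. We can thus select $M\ge(3q)^{K/2}$ words at mutual distances at least $K/2$. Let $g_0$ be the uniform density on $(0,1)\times(0,2)$, and put

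$$g_\sigma=(1-\varepsilon)g_0+12\varepsilon u_\sigma,\qquad\varepsilon^2=\min\Big\{1,\frac{K\log(3q)}{120\,n}\Big\}.$$

Each $g_\sigma$ is a mixture of uniform laws on $2K+2$ triangles. The selected densities are at mutual $\mathbb L_1$-distances at least $\varepsilon/4$. The Kullback–Leibler divergence of $g_\sigma$ from $g_0$ is at most the $\chi^2$-divergence, which is at most $30\varepsilon^2$. By Fano's inequality, every estimator has maximal risk at least

$$\frac\varepsilon8\Big(1-\frac{30n\varepsilon^2+\log2}{\log M}\Big)\ge\frac\varepsilon{32}.$$

Since $K\log(3q)\ge ck\log k$, the proposition follows. $\square$
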